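\documentclass[reqno,12pt]{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ta}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\ba}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\da}{\delta}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\FP}{FP}

\title[Orthogonality of bilateral $q$-ultraspherical functions]
{A residue proof of the orthogonality of the bilateral
$q$-ultraspherical functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Schlosser's full orthogonality relations for the
bilateral $q$-ultraspherical functions. It uses Ramanujan's ${}_1\psi_1$
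summation, the Weierstrass addition formula, and one contour shift. The masses
are the residues crossed, the norm is a value at the origin, and the remaining
integral is exactly the term removed by the finite-part convention. The
orthogonality of the continuous $q$-ultraspherical polynomials is not assumed.
The proof also determines the index at which the mass sum has to start, a point
on which the original statement needs to be qualified.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The continuous $q$-ultraspherical polynomials go back to Rogers, and their
orthogonality was established by Askey and Ismail~\cite{AI}.
Schlosser~\cite{S} recently extended them to a family of bilateral series
$C_n(x;\ba,\ga\,|\,q)$, $n\in\Z$, in which the polynomials are the case
$\ga=1$. His main theorem \cite[Thm.~7.1]{S} gives two orthogonality
functionals for this family. Each consists of an integral over $[-1,1]$ and an
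infinite sum of point masses. The sum may diverge, and is then assigned a
finite part.

The proof in \cite{S}, the only one we know, starts from the orthogonality of
the polynomials, including the discrete part inherited from the Askey--Wilson
measure~\cite{AW}. Weights, masses and norms are matched at
$\ga=1,q,q^2,\dots$. A nonterminating two-term ${}_2\psi_2$ transformation is
used to show that the finite part exists and is meromorphic in $\ga$. The
result is then extended by Ismail's argument~\cite{I} at $\ga=0$ and by
meromorphic continuation of the whole functional.

Our aim is to replace these steps by one application of the residue theorem at
fixed parameters. Two instances of the Weierstrass addition formula split $C_n$
in two ways. The first turns the integral into that of a function whose only
poles in the punctured unit disk are the mass points. The second describes this
function near the origin. Shrinking the unit circle then gives the masses, the
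existence of the finite part, the orthogonality and the norm together. No
property of the polynomials and no transformation formula is assumed, and we
need neither a recurrence relation nor a difference equation.

Splitting an eigenfunction into two Jost solutions and moving a contour into
the unit disk is a standard device in the scattering approach to orthogonal
polynomials; see Case~\cite{C} and Geronimo and Case~\cite{GC}. Mass points in
infinite geometric progression also occur in the spectral analysis of the
$q$-hypergeometric difference operator, for which see
Koelink~\cite[Sec.~4.5]{Koe}. Our two splittings are transformations of
Slater's type \cite[Sec.~5.4]{GR}, and the view of such transformations as
interpolation of theta functions is that of Ito and Noumi~\cite{IN}. The first
splitting appears, in terms of ${}_2\phi_1$ series, in \cite[Sec.~4.1]{S}. From
\cite{S} we also take the ideas of generating $C_n$ by two ${}_1\psi_1$ sums and
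of deducing the second relation from the first by symmetry. Everything we need
from these sources is proved below.

One point in the statement requires care. In \cite{S} the masses of the first
functional are indexed by the points $\ba q^{-r}$ with $r\ge1$. For the
integral over $[-1,1]$ the correct range is $|\ba q^{-r}|>1$. The two ranges
agree for $|q|<|\ba|<1$. For other $\ba$ the formula with $r\ge1$ can fail if
read literally (Remark~\ref{rem:range}), but it holds if the integral is
continued analytically (Corollary~\ref{cor:contour}). The same applies to the
second functional, with $1/\ga$ in place of $\ba$. We prove both valid forms in
the full range $|q\ga/\ba|<1$, for complex parameters and all integer indices.

Section~\ref{sec:pre} states the two classical identities that we use.
Section~\ref{sec:bil} derives the two splittings, and Section~\ref{sec:orth}
contains the orthogonality theorem and its proof.

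As in \cite{GR}, a slash applies to the whole product following it, so that
$1/\ba\ga$ means $1/(\ba\ga)$.

\section{Preliminaries on \texorpdfstring{$q$}{q}-series and theta functions}
\label{sec:pre}

\subsection{Notation}

Let $0<|q|<1$. We write
\begin{equation*}
(a;q)_\infty=\prod_{i\ge0}(1-aq^i),\qquad
(a;q)_k=\frac{(a;q)_\infty}{(aq^k;q)_\infty},\qquad
\vt(a)=(a;q)_\infty(q/a;q)_\infty,
\end{equation*}
where $k\in\Z$. Several arguments in one symbol indicate a product. The zeros
of $\vt$ are simple and form the set $q^\Z$, and
\begin{equation}\label{quasi}
\vt(q^ra)=(-a)^{-r}q^{-\binom r2}\vt(a),\qquad r\in\Z.
\end{equation}
Contours are positively oriented.

\subsection{Summation and addition formulae}

Let $0<|\rho|<1$ and $b\notin q^\Z\cup\{0\}$. Ramanujan's ${}_1\psi_1$
summation \cite[Eq.~(II.29)]{GR}, with upper parameter $b$ and lower parameter
$b\rho$, can be written as
\begin{equation}\label{ram}
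R_b(s):=\sum_{k=-\infty}^\infty
\frac{(b\rho q^k;q)_\infty}{(bq^k;q)_\infty}\,s^k
=\frac{(q,\rho;q)_\infty\,\vt(bs)}{(s,\rho/s;q)_\infty\,\vt(b)},
\qquad|\rho|<|s|<1.
\end{equation}
We use the Weierstrass addition formula (see \cite[Eq.~(11.4.3)]{GR}, and
\cite{Koo} for its history and a short proof) in the interpolation form
\begin{equation}\label{weier}
\vt(uz,u/z)=\frac{\vt(bz,b/z)}{\vt(ba,b/a)}\,\vt(ua,u/a)
+\frac{\vt(az,a/z)}{\vt(ab,a/b)}\,\vt(ub,u/b),
\end{equation}
valid for nonzero $a,b,u,z$ with $\vt(ab,a/b)\ne0$.

\section{The bilateral \texorpdfstring{$q$}{q}-ultraspherical functions}
\label{sec:bil}

\subsection{Definition and symmetries}

From now on $\ba$ and $\ga$ are nonzero complex numbers such that
\begin{equation}\label{standing}
\rho:=q\ga/\ba\quad\text{satisfies}\quad|\rho|<1,
\qquad\text{and}\qquad(q\ga,q/\ba;q)_\infty\ne0.
\end{equation}
The variables $x,y,z$ are always related by $x=(z+z^{-1})/2$ and $y=z^2$.
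Following \cite{S}, put
\begin{equation}\label{defC}
C_n(x)=C_n(x;\ba,\ga\,|\,q)=\sum_{k=-\infty}^\infty
\frac{(\ba;q)_k(\ba;q)_{n-k}}{(q\ga;q)_k(q\ga;q)_{n-k}}\,z^{n-2k},
\qquad n\in\Z.
\end{equation}
The last condition in \eqref{standing} makes the terms finite. Since
\begin{equation*}
\frac{(\ba;q)_{-k}}{(q\ga;q)_{-k}}=\rho^k\,\frac{(1/\ga;q)_k}{(q/\ba;q)_k},
\end{equation*}
the series converges locally uniformly for $|\rho|<|y|<|\rho|^{-1}$. It is
invariant under $z\mapsto1/z$, and satisfies
\begin{equation}\label{sym}
C_n(-x)=(-1)^nC_n(x),\qquad
C_n(x;\ba,\ga\,|\,q)=\rho^{-n}C_{-n}(x;1/\ga,1/\ba\,|\,q).
\end{equation}
Outside the annulus, $C_n$ denotes the meromorphic continuation, which is
supplied by \eqref{split2} below.

\subsection{Two-term representations}

Let $[s^n]$ denote the $n$th Laurent coefficient, given by Cauchy's integral
over $|s|=|\rho|^{1/2}$. For $\ba^2,\ba\ga\notin q^\Z$ define
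\begin{equation*}
F_n(y)=[s^n]\,R_{\ba^2}(s)\frac{(qy/s;q)_\infty}{(\rho y/s;q)_\infty},\qquad
G_n(y)=[s^n]\,R_{\ba\ga}(s)\frac{(\ba ys/\ga;q)_\infty}{(ys;q)_\infty}.
\end{equation*}
Both functions are holomorphic for $|y|<|\rho|^{-1/2}$, hence on the closed
unit disk, and \eqref{ram} gives
\begin{equation}\label{FG0}
F_n(0)=\frac{(\ba\ga q^{n+1};q)_\infty}{(\ba^2q^n;q)_\infty},\qquad
G_n(0)=\frac{(\ga^2q^{n+1};q)_\infty}{(\ba\ga q^n;q)_\infty}.
\end{equation}
We further set
\begin{equation*}
\kappa=\frac{(q,\ba,\rho;q)_\infty}{(q\ga,q\ga,q/\ba;q)_\infty},\qquad
\mu=\frac{\vt(\ba^2,1/\ga)}{\vt(\ba,1/\ba\ga)},\qquad
f_n(z)=\kappa\,\frac{\vt(\ba/y)}{\vt(1/y)}\,z^nF_n(y),
\end{equation*}
and $y_r=q^r/\ba$ for $r\in\Z$.

\begin{proposition}\label{prop:split}
Suppose that $\ba^2,\ba\ga,\ga\notin q^\Z$. For $|y|=1$, $y\ne1$,
\begin{equation}\label{split1}
C_n(x)=f_n(z)+f_n(1/z).
\end{equation}
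The function $(\rho/y;q)_\infty C_n(x)$ continues holomorphically to
$0<|z|\le1$, where
\begin{equation}\label{split2}
C_n(x)=\frac{\kappa}{\vt(\ba y/\ga)}
\Big(\vt(\ba y)\,z^{-n}G_n(y)+\mu\,\vt(y/\ga)\,z^nF_n(y)\Big).
\end{equation}
In particular,
\begin{equation}\label{atmass}
C_n(x)=f_n(z)\qquad\text{if $y=y_r$ and $|y_r|<1$.}
\end{equation}
\end{proposition}

\begin{proof}
Fix $z$ with $|z|=1$, and let
\begin{equation*}
S(a)=[t^n]\,\frac{(q,\rho;q)_\infty\,\vt(\ba ta,\ba t/a)}
{(tz,t/z,\rho/tz,\rho z/t;q)_\infty}.
\end{equation*}
By \eqref{defC}, $C_n(x)$ is $(\ba;q)_\infty^2/(q\ga;q)_\infty^2$ times
$[t^n]R_\ba(tz)R_\ba(t/z)$. Thus \eqref{ram} gives
\begin{equation*}
C_n(x)=\kappa\,S(z)/\vt(\ba).
\end{equation*}
For $a=\ba z$ the numerator contains $\vt(t/z)$, which cancels
$(t/z;q)_\infty$. For $a=z/\ga$ it contains $\vt(\ba tz/\ga)$, which cancels
$(\rho/tz;q)_\infty$. Substituting $s=tz$ and $s=t/z$, respectively, we find
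\begin{equation*}
S(\ba z)=\vt(\ba^2)\,z^nF_n(y),\qquad S(z/\ga)=\vt(\ba\ga)\,z^{-n}G_n(y).
\end{equation*}
Likewise $S(\ba/z)=\vt(\ba^2)z^{-n}F_n(1/y)$. Now \eqref{weier} with $u=\ba t$
shows that
\begin{equation*}
S(z)=\frac{\vt(bz,b/z)}{\vt(ba,b/a)}\,S(a)
+\frac{\vt(az,a/z)}{\vt(ab,a/b)}\,S(b).
\end{equation*}
The case $(a,b)=(\ba z,\ba/z)$ is \eqref{split1}, and the case
$(a,b)=(\ba z,z/\ga)$ is \eqref{split2} on the unit circle.

The right-hand side of \eqref{split2} is meromorphic for $0<|z|\le1$, and so
continues $C_n$. Its denominator is $(\rho/y,\ba y/\ga;q)_\infty$. The zeros of
the second factor have $|y|>|\rho|$, where \eqref{defC} converges, so they are
not poles. Hence $(\rho/y;q)_\infty C_n(x)$ is holomorphic. At $y=y_r$ the first
term of \eqref{split2} vanishes, and \eqref{atmass} follows because, by
\eqref{quasi},
\begin{equation}\label{ratios}
\mu\,\frac{\vt(y_r/\ga)}{\vt(\ba y_r/\ga)}
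=\ba^r\,\frac{\vt(\ba^2)}{\vt(\ba)}
=\frac{\vt(\ba/y_r)}{\vt(1/y_r)}.
\end{equation}
This completes the proof.
\end{proof}

\section{Full orthogonality of the bilateral
\texorpdfstring{$q$}{q}-ultraspherical functions}\label{sec:orth}

\subsection{Weights, masses and finite parts}

The weight, the masses and the norms of the first functional are
\begin{subequations}\label{data}
\begin{align}
W^{(1)}(y)&=\frac{(y,1/y,\rho y,\rho/y;q)_\infty}{\vt(\ba y,\ba/y)}
=\frac{\vt(1/y)}{\vt(\ba/y)}\,
\frac{(1-y)(\rho y,\rho/y;q)_\infty}{\vt(\ba y)},\label{W}\\
\Omega_r^{(1)}&=
\frac{\vt(\ba)\,(q\ga,q^{r+1}\ga/\ba^2;q)_\infty}{\vt(\ba^2)\,(q;q)_\infty^2}
\,(1-q^r/\ba)\,(1/\ga;q)_r\Big(\frac\ga\ba\Big)^r,\label{Omega}\\
H_n^{(1)}&=\kappa^2\,
\frac{(\ga^2q^{n+1};q)_\infty}{(\ba^2q^n;q)_\infty\,(1-\ba\ga q^n)}.\label{H}
\end{align}
\end{subequations}
For the second functional, $W^{(2)}$, $\Omega_r^{(2)}$ and
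$\rho^{2n}H_n^{(2)}$ are defined as the images of $W^{(1)}$, $\Omega_r^{(1)}$
and $H_{-n}^{(1)}$ under $(\ba,\ga)\mapsto(1/\ga,1/\ba)$. This substitution
preserves $\rho$ and \eqref{standing}. These are the quantities of
\cite[Sec.~7.1]{S}; to compare the masses, note that
\begin{equation*}
\vt(\ba)(1-q^r/\ba)=(\ba,1/\ba;q)_\infty\frac{(q/\ba;q)_r}{(1/\ba;q)_r}.
\end{equation*}

\begin{lemma}\label{lem:res}
If $\ba^2\notin q^\Z$, the residue of $W^{(1)}(y)/y$ at $y=y_r$ is
$-\Omega_r^{(1)}$.
\end{lemma}

\begin{proof}
By \eqref{quasi}, the residue of $1/y\vt(\ba y)$ at $y_r$ is
$-(-1)^rq^{\binom r2}/(q;q)_\infty^2$. The other factors in the second form of
\eqref{W} are evaluated by \eqref{ratios} and by
$(\rho/y_r;q)_\infty=(-\ga)^rq^{-\binom r2}(1/\ga;q)_r\,(q\ga;q)_\infty$.
\end{proof}

We recall the finite part of \cite[Sec.~7.1]{S}. Let $\Lambda\ne0$ satisfy
$\Lambda q^\ell\ne1$ for all integers $\ell\ge0$. Suppose that
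$\tau_r=\Lambda^rT(q^r)$ for large $r$, where
$T(u)=\sum_{\ell\ge0}T_\ell u^\ell$ is holomorphic at $0$. Then
\begin{equation}\label{FP}
\FP\sum_{r=\nu}^\infty\tau_r:=\sum_{r=\nu}^{N-1}\tau_r
+\sum_{\ell\ge0}T_\ell\,\frac{(\Lambda q^\ell)^N}{1-\Lambda q^\ell}.
\end{equation}
This value is the same for all large $N$, and is the ordinary sum if
$|\Lambda|<1$.

\begin{lemma}\label{lem:FP}
With $\Lambda$ as above, let $(\tau_r)$ be any sequence such that
\begin{equation*}
\sum_{r=\nu}^{N-1}\tau_r=L+\Lambda^NE(q^N)
\end{equation*}
for all large $N$, where $E$ is holomorphic at $0$. Then
$\FP\sum_{r\ge\nu}\tau_r$ exists and equals $L$.
\end{lemma}

\begin{proof}
Taking differences gives $\tau_r=\Lambda^rT(q^r)$ with
$T(u)=\Lambda E(qu)-E(u)$. Hence $T_\ell=(\Lambda q^\ell-1)E_\ell$, where
$E_\ell$ are the Taylor coefficients of $E$, and the last sum in \eqref{FP} is
$-\Lambda^NE(q^N)$.
\end{proof}

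\subsection{The two orthogonality relations}

Put $\ba_1=\ba$, $\ba_2=1/\ga$, and
\begin{equation*}
\mathcal C_{m,n}(y)=\tfrac12\big(C_m(x)C_n(x)+C_m(-x)C_n(-x)\big)
=\mathcal C_{m,n}(1/y).
\end{equation*}
If $m+n=2\sigma$ is even, the finite part in the $j$th relation is taken with
$\Lambda=\Lambda_j$, where $\Lambda_1=\ba\ga q^\sigma$ and
$\Lambda_2=1/\Lambda_1$. We assume that
\begin{equation}\label{nonexc}
|\ba_j|\notin|q|^\Z,\qquad\ba_j^2\notin q^\Z,\qquad
\Lambda_jq^\ell\ne1\quad(\ell=0,1,2,\dots),
\end{equation}
the last condition being void for odd $m+n$. These conditions only say that the
denominators of the weight (on the unit circle), of the masses and of the
finite part do not vanish. They are among the assumptions made in \cite{S}.

\begin{theorem}\label{thm:orth}
Let $m,n\in\Z$ and $j\in\{1,2\}$, and assume \eqref{standing} and
\eqref{nonexc}. Let $\nu$ be the least integer with $|\ba_jq^{-\nu}|>1$. Then
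the finite part below exists and, with $x=\cos\ta$,
\begin{multline}\label{orth}
\frac1{2\pi}\int_{-1}^1C_m(x)\,C_n(x)\,W^{(j)}(e^{2\ri\ta})
\frac{\rd x}{\sqrt{1-x^2}}\\
+\FP\sum_{r=\nu}^\infty\Omega_r^{(j)}\,\mathcal C_{m,n}(\ba_jq^{-r})
=H_n^{(j)}\,\da_{m,n}.
\end{multline}
\end{theorem}

\begin{proof}
By \eqref{sym}, the case $j=2$ is the case $j=1$ for
$(1/\ga,1/\ba,-m,-n)$, multiplied by $\rho^{-m-n}$. We therefore take $j=1$ and
drop this index. For odd $m+n$ both terms on the left vanish by parity. So let
$m+n=2\sigma$ be even and, by symmetry, $m\le n$. Write $I$ for the first term
of \eqref{orth}, and $\tau_r=\Omega_r\mathcal C_{m,n}(y_r)$ for the summand.
Until the last paragraph we suppose that $\ga,\ba\ga\notin q^\Z$.

Consider the single-valued function of $y$
\begin{equation}\label{Phi}
\Phi(y)=W(y)f_n(z)C_m(x)
=\kappa\,\frac{(1-y)(\rho y;q)_\infty}{\vt(\ba y)}\,z^nF_n(y)\cdot
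(\rho/y;q)_\infty C_m(x).
\end{equation}
By \eqref{split1}, $WC_mC_n=\Phi(y)+\Phi(1/y)$ on the unit circle, so that
\begin{equation*}
I=\frac12\oint_{|y|=1}WC_mC_n\frac{\rd y}{2\pi\ri y}
=\oint_{|y|=1}\Phi(y)\frac{\rd y}{2\pi\ri y}.
\end{equation*}
By Proposition~\ref{prop:split}, the only possible poles of $\Phi$ in
$0<|y|\le1$ are the simple zeros $y_r$, $r\ge\nu$, of $\vt(\ba y)$. By
Lemma~\ref{lem:res} and \eqref{atmass}, the residue of $\Phi(y)/y$ at $y_r$ is
$-\tau_r$. Since $|q|<|y_\nu|<1$, the residue theorem gives, for $N\ge\nu$,
\begin{equation}\label{shift}
I+\sum_{r=\nu}^{N-1}\tau_r
=\oint_{|y|=|q|^{N-\nu}}\Phi(y)\frac{\rd y}{2\pi\ri y}.
\end{equation}

To evaluate the right-hand side, insert \eqref{split2} for $C_m$ into
\eqref{Phi}. This gives
\begin{equation}\label{origin}
\Phi(y)=y^{(n-m)/2}h(y)G_m(y)+g(y)h(y)F_m(y),
\end{equation}
where
\begin{equation*}
h(y)=\kappa^2\,\frac{(1-y)(\rho y;q)_\infty}{(\ba y/\ga;q)_\infty}\,F_n(y),
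\qquad
g(y)=\mu\,y^\sigma\,\frac{\vt(y/\ga)}{\vt(\ba y)}.
\end{equation*}
The first term of \eqref{origin} is holomorphic at $0$. For large $N$ it
therefore contributes to \eqref{shift} its value at $0$, which by \eqref{FG0}
is
\begin{equation*}
\kappa^2F_n(0)G_n(0)\,\da_{m,n}=H_n\,\da_{m,n}.
\end{equation*}
In the second term substitute $y=q^Nw$. By \eqref{quasi} we have
$g(qy)=\Lambda g(y)$, so this term contributes $\Lambda^NE(q^N)$, where
\begin{equation*}
E(u)=\oint_{|w|=|q|^{-\nu}}g(w)\,h(uw)F_m(uw)\frac{\rd w}{2\pi\ri w}
\end{equation*}
is holomorphic at $u=0$. Thus, for all large $N$,
\begin{equation*}
I+\sum_{r=\nu}^{N-1}\tau_r=H_n\,\da_{m,n}+\Lambda^NE(q^N),
\end{equation*}
and Lemma~\ref{lem:FP} yields \eqref{orth}.

It remains to include the isolated values $\ga_0$ of $\ga$ that are allowed by
the hypotheses but have $\ga_0\in q^\Z$ or $\ba\ga_0\in q^\Z$. Both $I$ and
$H_n\da_{m,n}$ are continuous at $\ga_0$. For nearby $\ga\ne\ga_0$,
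\eqref{atmass} and \eqref{ratios} give
\begin{equation}\label{tau}
\tau_r=\Omega_r\,\kappa^2\,\frac{\vt(\ba^2)^2}{\vt(\ba)^2}\,
\ba^{2r}y_r^\sigma F_m(y_r)F_n(y_r).
\end{equation}
By \eqref{Omega}, the right-hand side is holomorphic at $\ga_0$, and for large
$r$ it equals $\Lambda^rT(q^r)$ with $T$ jointly holomorphic near
$(u,\ga)=(0,\ga_0)$. Its finite-part sum \eqref{FP} is thus continuous at
$\ga_0$, and we need only check that \eqref{tau} persists there. Expand
$(\rho/y;q)_\infty C_n(x)$ in a Laurent series in $\ga-\ga_0$. The coefficients
of the negative powers are holomorphic for $0<|z|<1$ and vanish near $|z|=1$ by
\eqref{defC}, hence identically. The singularity at $\ga_0$ is therefore
removable, and \eqref{tau} persists unless $(\rho/y_r;q)_\infty=0$ at $\ga_0$.
In that case $\ga_0=q^k$ with $0\le k<r$. Then \eqref{defC} is a finite sum and
$\Omega_r=0$, so both sides of \eqref{tau} vanish.
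\end{proof}

\subsection{The range of summation and the classical case}

If $|q|<|\ba_j|<1$, then $\nu=1$ and \eqref{orth} is exactly the formula of
\cite[Thm.~7.1]{S}. When $\ba_j$ leaves this annulus, poles of the weight cross
the unit circle. The analytic continuation of the integral is obtained by
letting them push the contour ahead of them, and with this reading the sum
starts at $r=1$ for every $\ba_j$. For odd $m+n$ there is nothing to prove.

\begin{corollary}\label{cor:contour}
In Theorem~\ref{thm:orth} let $m+n$ be even, and suppose that
$\mathcal C_{m,n}(\ba_jq^{-r})$ is finite for $1\le r<\nu$. Deform the unit
circle, crossing no other poles of $\mathcal C_{m,n}W^{(j)}$, into a contour
$\Gamma$ that has $q^r/\ba_j$ inside and $\ba_jq^{-r}$ outside for $r\ge1$, and
the reverse for $r\le0$. Then
\begin{equation*}
\frac12\oint_\Gamma\mathcal C_{m,n}(y)\,W^{(j)}(y)\frac{\rd y}{2\pi\ri y}
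+\FP\sum_{r=1}^\infty\Omega_r^{(j)}\,\mathcal C_{m,n}(\ba_jq^{-r})
=H_n^{(j)}\,\da_{m,n}.
\end{equation*}
\end{corollary}

\begin{proof}
Again we may take $j=1$. By Lemma~\ref{lem:res} and the symmetry
$y\mapsto1/y$, the function $\mathcal C_{m,n}(y)W(y)/y$ has residue $-\tau_r$
at $y_r$ and $\tau_r$ at $1/y_r$. The deformation thus adds
$\sum_{r=\nu}^0\tau_r$ to $I$ if $\nu\le0$, and subtracts
$\sum_{r=1}^{\nu-1}\tau_r$ if $\nu\ge1$. This compensates for the change in the
range of summation.
\end{proof}

\begin{remark}\label{rem:range}
In general one cannot keep both the interval $[-1,1]$ and the range $r\ge1$.
Take $j=1$, $m=n=0$ and $(q,\ba,\ga)=(\frac14,3,1)$. Then $C_0=1$, the integral
is positive, and $\Omega_r^{(1)}=0$ for $r\ge1$, whereas
\begin{equation*}
H_0^{(1)}=\frac{(3,\frac34;\frac14)_\infty}{(\frac14,9;\frac14)_\infty}<0.
\end{equation*}
The missing term is $\tau_0$, which is also nonzero for all $\ga$ near $1$. The
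numerical tests in \cite[Appendix~A]{S} all have $q<\ba<1$ and $q<1/\ga<1$,
where the question does not arise.
\end{remark}

\begin{remark}
For $\ga=1$ we have $W^{(1)}(y)=(y,1/y;q)_\infty/(\ba y,\ba/y;q)_\infty$, and
only the masses with $\nu\le r\le0$ survive. Theorem~\ref{thm:orth} then gives,
for $\ba$ as in \eqref{nonexc}, the relation of Askey and Ismail~\cite{AI} when
$|\ba|<1$, and its version with finitely many mass points when $|\ba|>1$. These
relations are the starting point of the proof in \cite{S}; here they are
consequences.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AI} R.~Askey and M.~E.~H.~Ismail,
\emph{A generalization of ultraspherical polynomials},
in: Studies in Pure Mathematics (P.~Erd\H os, ed.),
Birkh\"auser, Basel, 1983, pp.~55--78.

\bibitem{AW} R.~Askey and J.~Wilson,
\emph{Some basic hypergeometric orthogonal polynomials that generalize Jacobi
polynomials}, Mem. Amer. Math. Soc. \textbf{54} (1985), no.~319.

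\bibitem{C} K.~M.~Case,
\emph{Orthogonal polynomials from the viewpoint of scattering theory},
J. Math. Phys. \textbf{15} (1974), 2166--2174.

\bibitem{GR} G.~Gasper and M.~Rahman,
\emph{Basic Hypergeometric Series}, 2nd ed.,
Cambridge University Press, Cambridge, 2004.

\bibitem{GC} J.~S.~Geronimo and K.~M.~Case,
\emph{Scattering theory and polynomials orthogonal on the real line},
Trans. Amer. Math. Soc. \textbf{258} (1980), 467--494.

\bibitem{I} M.~E.~H.~Ismail,
\emph{A simple proof of Ramanujan's ${}_1\psi_1$ sum},
Proc. Amer. Math. Soc. \textbf{63} (1977), 185--186.

\bibitem{IN} M.~Ito and M.~Noumi,
\emph{Connection formula for the Jackson integral of type $A_n$ and elliptic
Lagrange interpolation}, SIGMA \textbf{14} (2018), 077, 42~pp.

\bibitem{Koe} E.~Koelink,
\emph{Spectral theory and special functions},
lecture notes, arXiv:math/0107036.

\bibitem{Koo} T.~H.~Koornwinder,
\emph{On the equivalence of two fundamental theta identities},
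arXiv:1401.5368.

\bibitem{S} M.~J.~Schlosser,
\emph{Bilateral $q$-ultraspherical functions},
arXiv:2508.08908 (the revised version, containing the full orthogonality
relations).

\end{thebibliography}

\end{document}
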